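\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}

\title{A short proof of global existence and modified scattering for cubic quasi-linear Klein-Gordon equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stingo proved that cubic quasi-linear Klein-Gordon equations in one space dimension which satisfy Delort's null condition have global solutions, with a logarithmic phase correction, for small smooth data with one power of spatial decay. We give an elementary proof of this theorem in physical space. An explicit amplitude, formed from $u$ and $\partial_tu$, grows slowly in $H^1$ and solves the expected ordinary differential equation up to an error which is integrable in time in $H^{-1}$. Interpolation then gives both the sharp decay and the asymptotics. No pseudo-differential calculus, wave packet or normal form is used.
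\end{abstract}

\section*{Introduction}

This paper is about the long time behaviour of small solutions to
\[
\Box u+u=P(u,\partial_t\partial_xu,\partial_x^2u;\partial_tu,\partial_xu),\qquad t\ge1,\quad x\in\R,
\]
where $\Box=\partial_t^2-\partial_x^2$ and $P$ is a real cubic form, affine in the second derivatives. Our purpose is to give a short proof of the theorem of Stingo \cite{St}, in which the data carry only one power of $x$ as a weight.

\medskip\noindent
We begin with the earlier work. Small localised solutions of nonlinear Klein-Gordon equations are global in dimension at least three by Klainerman \cite{Kl} and Shatah \cite{Sh}; for dimension two see Ozawa, Tsutaya and Tsutsumi \cite{OTT}. On the line, free waves decay like $t^{-1/2}$, so a cubic term acts as a potential of size $1/t$. Data of size $\eps$ then give a lifespan of at least $e^{c/\eps^2}$ \cite{MTT}, and blow-up can occur \cite{KT}. Delort \cite{De} found a null condition under which compactly supported data give global solutions, and computed their asymptotics. For the nonlinearity $u^3$, Lindblad and Soffer \cite{LS1} gave a short proof by integration along rays, and Hayashi and Naumkin \cite{HN2} removed the support assumption by Fourier methods. Stingo removed it for every cubic $P$ satisfying the null condition, by means of a semiclassical Weyl calculus and a normal form. The wave packet method of Ifrim and Tataru \cite{IT1} also applies to Klein-Gordon dispersion; it is carried out in \cite{IT2} for nonlinearities with bounded symbol which are invariant under phase rotation. A recent account of the subject, including data with no localisation, is in \cite{HIT}.

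\medskip\noindent
The difficulty is that the boost $Z=t\partial_x+x\partial_t$ can be applied only once to the solution, whereas the error in the equation along rays contains $Z^2u$. The usual remedy is to regularise the amplitude, by a frequency cut-off \cite{LS2,LLS}, a cut-off in phase space \cite{St}, or an average over wave packets \cite{IT1}. We keep the amplitude as it is and measure the error in a weaker norm.

\medskip\noindent
Here is the outline. Put $y=x/t$ and $\varphi=\sqrt{1-y^2}$. An integration by parts shows that $u$ is negligible near and outside the light cone. Inside, we write $u=t^{-1/2}\Re(Ae^{it\varphi})$ with an explicit $A(t,y)$. The energy estimates give $\|A\|_{H^1}=O(t^{\delta})$ with $\delta$ small, and Green's identity gives, up to smaller terms,
\[
\partial_tA=\frac it\,\Phi_1|A|^2A+\partial_y\big(O_{L^2}(t^{-2+\delta})\big)
+\frac1t\sum_{n=2,-2,-4}e^{int\varphi}\,O_{H^1}(t^{\delta}).
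\]
The null condition says that $\Phi_1(y)$ is real. The last two terms are $O(t^{-3/2+\delta})$ in $H^{-1}$: this is clear for the first, and follows from van der Corput's lemma for the second. So the term in $Z^2u$ and the non-resonant harmonics are disposed of together. Once the logarithmic phase is removed, $A$ converges in $H^{-1}$ at a polynomial rate. Since it grows slowly in $H^1$, it converges uniformly.

\medskip\noindent
Several ingredients are borrowed. The bootstrap between slowly growing energies and a sharp pointwise bound is that of \cite{HN1,De,St}, and the energy estimate is the standard one, as in \cite{St}. The equation along rays comes from \cite{De,LS1}. Our amplitude is the density of the pairing of $u$ with an approximate solution, an idea taken from \cite{IT1}. The treatment of the light cone is a physical space counterpart of the high frequency cut-off in \cite{St} and of the elliptic bounds in \cite{IT2}. What we have not found elsewhere is the use of the $H^{-1}$ estimate to replace both the regularisation and the normal form. Apart from Sobolev, interpolation and Gronwall inequalities, we quote only the local existence theorem, Moser's inequalities and van der Corput's lemma.

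\section{Statement of the main results}

We study the Cauchy problem
\begin{equation}\label{KG}
\Box u+u=P(J),\qquad u(1,\cdot)=\eps u_0,\qquad u_t(1,\cdot)=\eps u_1,
\end{equation}
where $P(X_1,X_2,X_3;Y_1,Y_2)$ is a real homogeneous polynomial of degree three, affine in $(X_2,X_3)$. Throughout,
\[
J=(u,u_{tx},u_{xx};u_t,u_x),\qquad U=(u,u_t,u_x),\qquad Z=t\partial_x+x\partial_t .
\]
Decompose $P(X_1,-X_2,-X_3;Y_1,Y_2)=\sum_{k=0}^3P_k(X;Y)$, with $P_k$ homogeneous of degree $k$ in $Y$. These are the polynomials $P_k$ of \cite{St}. For $|y|<1$ set
\[
\varphi=\sqrt{1-y^2},\qquad \omega_0=\frac1\varphi,\qquad \omega_1=-\frac y\varphi,\qquad
p_k=P_k(1,\omega_0\omega_1,\omega_1^2;\omega_0,\omega_1),
\]
and
\begin{equation}\label{Phi}
\Phi=p_1+3p_3,\qquad \Phi_1=-\frac{\varphi}{8}\,(3p_0+p_2).
\end{equation}
Since $P$ is affine in $(X_2,X_3)$, we have $|\Phi_1|\le C\omega_0^3$.

\begin{defn}[Delort \cite{De}]
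The \emph{null condition} on $P$ is the identity $\Phi\equiv0$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
Let $P$ satisfy the null condition and let $0<\sigma<1/8$. For every large enough integer $s$ there are $\eps_0\in\,]0,1[$ and $C>0$ with the following property. If $0<\eps\le\eps_0$ and $u_0,u_1$ are real functions with
\begin{equation}\label{data}
\|u_0\|_{H^{s+1}}+\|u_1\|_{H^s}+\|xu_0\|_{H^2}+\|xu_1\|_{H^1}\le1,
\end{equation}
then \eqref{KG} has a unique solution $u\in C^0([1,\infty[;H^{s+1})\cap C^1([1,\infty[;H^s)$. There is a continuous function $a_\eps:\R\to\mathbb C$, supported in $[-1,1]$, with $|a_\eps|\le C$, such that, for $y=x/t$,
\begin{equation}\label{asym}
u(t,x)=\Re\Big[\frac{\eps}{\sqrt t}\,a_\eps(y)\exp\Big(it\varphi(y)+i\eps^2|a_\eps(y)|^2\Phi_1(y)\log t\Big)\Big]+\frac{\eps}{t^{\frac12+\sigma}}\,r(t,y)
\end{equation}
and $\sup_{t\ge1}\|r(t,\cdot)\|_{L^2\cap L^\infty}\le C$. The first term is taken to be zero for $|y|\ge1$.
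\end{thm}

\begin{remark}
This is the Main Theorem of \cite{St}, with two corrections to the statement printed in its arXiv version. First, $\Phi_1$ is printed there with the factor $\frac18\langle\omega_0\rangle^{-4}$ in place of $-\frac18\varphi$. Second, the remainder is written there as a function of $x$, although the $L^2$ norm estimated in the proof is taken in the variable $x/t$, as here. The Appendix shows that both corrections are necessary.
\end{remark}

The theorem will follow by continuity from an a priori estimate.

\begin{thm}[Bootstrap Theorem]\label{boot}
Assume the null condition. For every large enough integer $s$ there are $\eps_0,C>0$, independent of $T$, such that the following holds. Let $0<\eps\le\eps_0$, and let $u\in C^0([1,T];H^{s+1})\cap C^1([1,T];H^s)$ solve \eqref{KG} with data as in \eqref{data}. If
\begin{equation}\label{H}
\|J(t)\|_{L^\infty}\le\eps^{1/2}t^{-1/2}\qquad(1\le t\le T),
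\end{equation}
then on the same interval
\begin{align}
\|U(t)\|_{H^s}+\|ZU(t)\|_{L^2}&\le C\eps t^{1/s},\label{E}\\
\|J(t)\|_{L^\infty}&\le C\eps t^{-1/2}.\label{D}
\end{align}
\end{thm}

We prove \eqref{E} in Section \ref{s:energy}. The amplitude is introduced in Section \ref{s:fixed} and its equation is derived in Section \ref{s:ode}. Section \ref{s:end} contains the proofs of \eqref{D} and of the Main Theorem. Until the end of Subsection \ref{s:linf} we assume the hypotheses of Theorem \ref{boot}, with $s\ge4$; in particular $u$ is of class $C^3$. Constants $C$ may depend on $P$ and $s$, but not on $\eps$, $T$ or the data.

\section{Energy estimates}\label{s:energy}

Write $P=g_0(U)u_{tx}+g_1(U)u_{xx}+Q(U)$, where $g_0,g_1$ are quadratic forms and $Q$ is a cubic form. By the equation and \eqref{H}, we have $|U|+|U_t|+|U_x|\le C|J|$. Hence $g_0$, $g_1$ and their first derivatives are $O(\eps/t)$. We take $\eps_0$ so small that $|g_0|,|g_1|\le\frac12$.

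\begin{prop}
If $\eps_0$ is small enough, \eqref{E} holds.
\end{prop}

\begin{proof}
Let $Lw=w_{tt}-g_0w_{tx}-(1+g_1)w_{xx}+w$ and $e(w)=w_t^2+(1+g_1)w_x^2+w^2$. Then
\begin{equation}\label{enid}
\partial_te(w)=\partial_x\big(g_0w_t^2+2(1+g_1)w_tw_x\big)+2w_tLw+O(\eps/t)\,e(w).
\end{equation}
We use this identity for $w=\partial_x^ku$, $0\le k\le s$, and for $w=Zu$.

First, $L\partial_x^ku=\partial_x^kQ+[\partial_x^k,g_0]u_{tx}+[\partial_x^k,g_1]u_{xx}$. Moser's inequalities \cite[Chapter 2]{Ma} state that
\begin{align*}
\|fg\|_{H^k}&\le C\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}\big),\\
\|[\partial_x^k,f]g\|_{L^2}&\le C\big(\|f_x\|_{L^\infty}\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_{L^\infty}\big).
\end{align*}
They give $\|L\partial_x^ku\|_{L^2}\le C\eps t^{-1}\|U\|_{H^s}$. Next, $Z$ commutes with $\Box$, so
\[
LZu=(Zg_0)u_{tx}+(Zg_1)u_{xx}+ZQ-g_0(u_{tt}+u_{xx})-2g_1u_{tx}.
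\]
Since $ZU=(Zu,\ \partial_tZu-u_x,\ \partial_xZu-u_t)$, we obtain $|LZu|\le C\eps t^{-1}(e(Zu)^{1/2}+|J|)$.

For $\nu>0$ put
\[
E_\nu(t)=\sum_{k=0}^s\int e(\partial_x^ku)\,dx+\int e(Zu)\,e^{-\nu|x|}\,dx .
\]
The weight makes the last integral finite, and the sum over $k$ is comparable to $\|U\|_{H^s}^2$. Integrating \eqref{enid}, with the usual Friedrichs regularisation when $k=s$, gives $E_\nu'\le C(\nu+\eps/t)E_\nu$. At $t=1$, \eqref{data} gives $\|xJ\|_{L^2}\le C\eps$, hence $\|xU_t\|_{L^2}\le C\eps$ and $E_\nu(1)\le C\eps^2$. Thus $E_\nu(t)\le C\eps^2t^{C\eps}e^{C\nu t}$. Let $\nu\to0$ and choose $\eps_0$ with $C\eps_0\le1/s$.
\end{proof}

\section{Estimates at fixed time}\label{s:fixed}

\subsection{Notation and three identities}

We write $X\la Y$ if $X\le Ct^{c/s}Y$, where $c$ is an \emph{absolute} constant. For example, $\log t\la1$, and the left side of \eqref{E} is $\la\eps$. The notation is used a fixed finite number of times, so all these losses are as small as we wish when $s$ is large.

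Functions of $(t,x)$ are also viewed as functions of $(t,y)$, $y=x/t$. A subscript on a norm indicates the variable, so that
\begin{equation}\label{scale}
\|t^{1/2}f\|_{L^2_y}=\|f\|_{L^2_x}.
\end{equation}
Let $\cR$ be the class of remainders $f$ such that
\[
\|f\|_{L^2_x}+\|f\|_{L^\infty}\la\eps t^{-1}.
\]
By \eqref{H} and \eqref{E}, $P(J)$ and $t^{-1}J$ belong to $\cR$.

\begin{lem}\label{interp}
If $\|f\|_{L^2_x}\la\eps t^{-1}$ and $\|f\|_{H^{s-1}_x}\la\eps$, then $f,f_x,f_{xx}\in\cR$.
\end{lem}

\begin{proof}
We have $\|f\|_{H^3}\le\|f\|_{L^2}^{1-\vartheta}\|f\|_{H^{s-1}}^{\vartheta}$ with $\vartheta=3/(s-1)\le4/s$. Hence $\|f\|_{H^3_x}\la\eps t^{-1}$, and the Sobolev embedding concludes.
\end{proof}

Write $Zu_t$ for $Z(u_t)$ and $Zu_x$ for $Z(u_x)$. Expanding $Z$ and using $u_{tt}-u_{xx}=P-u$, we find
\begin{align}
u_x+yu_t&=t^{-1}Zu,\label{id1}\\
(1-y^2)u_{tx}-yu&=t^{-1}(Zu_t-yZu_x)-yP,\label{id2}\\
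(1-y^2)u_{xx}+y^2u&=t^{-1}(Zu_x-yZu_t)+y^2P.\label{id3}
\end{align}
The position relative to the light cone will be measured by
\[
\lambda=t^{2/s}(1-y^2).
\]
If $\rho$ is smooth and $\rho'$ is supported in $[0,1]$, then $|\partial_x^k\rho(\lambda)|\le C_kt^{-k(1-2/s)}$. In particular, multiplication by $\rho(\lambda)$ is bounded on $H^k_x$, uniformly in $t$.

\subsection{Near and outside the light cone}

\begin{lem}\label{ext}
We have $\mathbf 1_{\{\lambda\le1/2\}}J\in\cR$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $\lambda$, equal to $1$ for $\lambda\le\frac12$ and to $0$ for $\lambda\ge\frac34$. On its support $|y|\ge\frac12$, and $\mu=y^{-2}-1$ satisfies
\[
-1\le\mu\le3t^{-2/s},\qquad|\mu_x|\le16/t .
\]
Put $w=\chi u$. Dividing \eqref{id3} by $y^2$ and using \eqref{E}, we get $w+\mu w_{xx}=f$ with $\|f\|_{L^2_x}\la\eps t^{-1}$. Multiply by $w$ and integrate by parts. With all norms in $L^2_x$,
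\[
\|w\|^2=\int\big(fw+\mu_xww_x+\mu w_x^2\big)\,dx\le\big(\|f\|+16t^{-1}\|w_x\|\big)\|w\|+3t^{-2/s}\|w_x\|^2 .
\]
The interpolation inequality $\delta\|w_x\|^2\le\|w\|^2+\delta^s\|\partial_x^sw\|^2$, with $\delta=6t^{-2/s}$, bounds the last term by $\frac12\|w\|^2+Ct^{-2}\|\partial_x^sw\|^2$. Since $\|w\|_{H^s_x}\la\eps$, it follows that $\|w\|\la\eps t^{-1}$. By Lemma \ref{interp}, $w,w_x,w_{xx}\in\cR$.

By \eqref{id1}, $\chi u_t=y^{-1}(t^{-1}\chi Zu-w_x+\chi_xu)$, so $\|\chi u_t\|\la\eps t^{-1}$. Lemma \ref{interp} then shows that $\chi u_t$ and $(\chi u_t)_x$ belong to $\cR$. On $\{\lambda\le\frac12\}$ these five functions are the components of $J$.
\end{proof}

\subsection{The amplitude}

Fix a smooth function $\theta$ of $\lambda$, with values in $[0,1]$, equal to $0$ for $\lambda\le\frac14$ and to $1$ for $\lambda\ge\frac12$. At time $t$ it is supported in the interval
\[
I_t=\{y:\lambda\ge\tfrac14\},\qquad[-\tfrac12,\tfrac12]\subset I_t\subset\,]-1,1[ .
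\]
On $I_t$ we have $\omega_0\le2t^{1/s}$. Hence each coefficient used below ($\theta$, a fixed power of $\varphi$, or a fixed polynomial in $y$ and $\omega_0$) is $\la1$ on $I_t$, and so is its $y$-derivative.

Let $\tau=t\varphi=\sqrt{t^2-x^2}$, so that $\tau_t=\omega_0$ and $\tau_x=\omega_1$. Define
\begin{equation}\label{defA}
z=\theta\Big(u-i\varphi u_t-\frac{iu}{2\tau}\Big),\qquad A=t^{1/2}e^{-i\tau}z,
\end{equation}
both extended by zero outside $I_t$. Note that $\Re z=\theta u$. The small term $iu/2\tau$ is included to make an identity in the next section exact. Finally, let
\[
\Omega=(1,-\omega_0\omega_1,-\omega_1^2;\,i\omega_0,i\omega_1)\in\mathbb C^5 .
\]

\begin{prop}\label{amp}
The functions $(1-\theta)J$ and $\theta J-\Re(\Omega z)$ belong to $\cR$, and $\|A\|_{H^1_y}\la\eps$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{ext}. The equation and \eqref{E} give $\|U_t\|_{H^{s-1}_x}\la\eps$, because $H^{s-1}$ is an algebra. So Lemma \ref{interp} applies to $\theta t^{-1}ZU=\theta(U_x+yU_t)$, and this function belongs to $\cR$. Write $\equiv$ for equality modulo $\cR$. From \eqref{defA} and \eqref{id1}--\eqref{id3} we read off
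\[
\theta u_t\equiv-\omega_0\Im z,\qquad\theta u_x\equiv-\omega_1\Im z,\qquad
\theta u_{tx}\equiv-\omega_0\omega_1\Re z,\qquad\theta u_{xx}\equiv-\omega_1^2\Re z .
\]
Together with $\theta u=\Re z$, this is the second assertion.

Now differentiate $z$ in $x$. Since $\partial_x=t^{-1}\partial_y$, the terms in which a coefficient is differentiated belong to $\cR$, as do those containing $1/\tau$. Therefore
\[
z_x\equiv\theta(u_x-i\varphi u_{tx})\equiv-\omega_1\Im z+i\omega_1\Re z=i\omega_1z .
\]
By \eqref{scale}, $\|A\|_{L^2_y}=\|z\|_{L^2_x}\la\eps$ and $\|\partial_yA\|_{L^2_y}=t\|z_x-i\omega_1z\|_{L^2_x}\la\eps$.
\end{proof}

\section{Reduction to an ODE}\label{s:ode}

A dot denotes the time derivative at fixed $y$, that is $\partial_t+y\partial_x$.

\begin{prop}\label{ode}
We have
\begin{equation}\label{ODE}
\dot A=\frac it\,\Phi_1|A|^2A+R,\qquad\|R\|_{H^{-1}_y}\la\eps t^{-3/2},
\end{equation}
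where $R$ is continuous and $R(t,\cdot)$ is supported in $I_t$.
\end{prop}

\begin{proof}
We define $R$ by the equality in \eqref{ODE}. Only the estimate needs proof.

\smallskip\noindent
\emph{Step 1: Green's identity.} In $|x|<t$, the function $\psi=\tau^{-1/2}e^{-i\tau}$ satisfies $Z\psi=0$ and $\Box\psi+\psi=\psi/4\tau^2$. Put $j_0=\psi u_t-\psi_tu$ and $j_1=\psi u_x-\psi_xu$. Then
\[
\partial_tj_0-\partial_xj_1=\psi\Big(P-\frac u{4\tau^2}\Big),\qquad F:=j_1+yj_0=t^{-1}\psi\,Zu .
\]
For $B=tj_0$, the chain rule gives $\dot B-\partial_yF=t(\partial_tj_0-\partial_xj_1)$. Moreover $\psi_t=-(i+\frac1{2\tau})\omega_0\psi$, so \eqref{defA} says exactly that $A=\kappa B$ with $\kappa=-i\theta\varphi^{3/2}$. Hence
\begin{equation}\label{exact}
\dot A=\partial_y(\kappa F)+\Big[\dot\kappa B-(\partial_y\kappa)F-\frac{\kappa t\psi u}{4\tau^2}\Big]-i\varphi\,t^{1/2}e^{-i\tau}\,\theta P(J).
\end{equation}
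The function $\dot\kappa$ is $O(1/t)$ and is supported in $\{\frac14\le\lambda\le\frac12\}$. So $\kappa F$ and the bracket are pointwise
\[
\la t^{-3/2}(|Zu|+|u|)+t^{-1/2}\,\mathbf 1_{\{\lambda\le1/2\}}|J| .
\]
By \eqref{scale}, \eqref{E} and Lemma \ref{ext}, their $L^2_y$ norms are $\la\eps t^{-2}$. Thus the first two terms on the right of \eqref{exact} are $\la\eps t^{-2}$ in $H^{-1}_y$.

\smallskip\noindent
\emph{Step 2: the cubic term.} We have $\theta P(J)=P(\theta J)+(\theta-\theta^3)P(J)$, and $|J|+|\Omega z|\la t^{-1/2}$ by \eqref{H}. Therefore
\[
|\theta P(J)-P(\Re(\Omega z))|\la t^{-1}\big(|(1-\theta)J|+|\theta J-\Re(\Omega z)|\big).
\]
By Proposition \ref{amp} and \eqref{scale}, we may replace $\theta P(J)$ by $P(\Re(\Omega z))$ in \eqref{exact}, with an error $\la\eps t^{-2}$ in $L^2_y$. By the definition of $p_k$,
\[
P(\Re(\Omega z))=\sum_{k=0}^3p_k\,(\Re z)^{3-k}(-\Im z)^k=\sum_{j=0}^3c_j\,z^j\bar z^{\,3-j},
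\]
where the $c_j$ are polynomials in $\omega_0,\omega_1$. Substituting $\Re z=\frac12(z+\bar z)$ and $-\Im z=\frac i2(z-\bar z)$, we find
\[
c_2=\tfrac18\big(3p_0+p_2+i(p_1+3p_3)\big).
\]
The null condition thus gives $-i\varphi c_2=i\Phi_1$. As $z=t^{-1/2}e^{it\varphi}A$, we conclude that
\begin{equation}\label{harm}
-i\varphi\,t^{1/2}e^{-i\tau}P(\Re(\Omega z))=\frac it\,\Phi_1|A|^2A+\frac1t\sum_{j\ne2}e^{i(2j-4)t\varphi}G_j ,
\end{equation}
where $G_j=-i\varphi c_jA^j\bar A^{3-j}$ is supported in $I_t$. Proposition \ref{amp} gives $\|G_j\|_{H^1_y}\la\eps$.

\smallskip\noindent
\emph{Step 3: the other harmonics.} Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Ste} states that if $\phi$ is real and smooth with $|\phi''|\ge1$ on $[\alpha,\beta]$, then $|\int_\alpha^\beta e^{i\xi\phi}|\le C|\xi|^{-1/2}$ for real $\xi\neq0$, with an absolute constant $C$. Here $\varphi''=-\varphi^{-3}\le-1$. So for $n=2j-4\ne0$ the function $K(y)=\int_0^ye^{int\varphi(y')}dy'$ is $O(t^{-1/2})$ on $]-1,1[$. Writing $e^{int\varphi}G_j=\partial_y(KG_j)-K\partial_yG_j$, we get
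\[
\|e^{int\varphi}G_j\|_{H^{-1}_y}\le Ct^{-1/2}\|G_j\|_{H^1_y}\la\eps t^{-1/2}.
\]
Hence the last term of \eqref{harm} is $\la\eps t^{-3/2}$ in $H^{-1}_y$.
\end{proof}

\section{Study of the ODE and end of the proof}\label{s:end}

\subsection{The uniform estimate}\label{s:linf}

We remove the logarithmic phase and insert the weight required by the second derivatives of $u$. Set
\[
W=\omega_0^2\,A\,e^{-iS},\qquad S=\Phi_1|A|^2\log t ,
\]
both extended by zero outside $I_t$.

\begin{prop}\label{cauchy}
If $s$ is large enough, then $\|W(t')-W(t)\|_{L^\infty}\la\eps t^{-1/8}$ for $1\le t\le t'\le T$.
\end{prop}

\begin{proof}
Since $\Phi_1$ is real, \eqref{ODE} gives $\dot S=t^{-1}\Phi_1|A|^2+2\Phi_1\Re(\bar AR)\log t$. The resonant term therefore cancels in $\dot W$, and
\[
\dot W=m_1R+m_2\bar R,\qquad m_1=\omega_0^2e^{-iS}(1-iS),\qquad m_2=-i\omega_0^2e^{-iS}\Phi_1A^2\log t .
\]
By Proposition \ref{amp}, $\|W\|_{H^1_y}\la\eps$ and $\|m_j\|_{H^1(I_t)}\la1$. Extend $m_j$ from $I_t$ to $\R$ continuously by constants; this does not change $\dot W$. Then $\|m_j\|_{L^\infty}+\|\partial_ym_j\|_{L^2_y}\la1$. So multiplication by $m_j$ has norm $\la1$ on $H^1_y$, and by duality on $H^{-1}_y$. Consequently $\|\dot W\|_{H^{-1}_y}\la\eps t^{-3/2}$.

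Suppose first that $t'\le2t$. Then $f=W(t')-W(t)$ satisfies $\|f\|_{H^1_y}\la\eps$ and $\|f\|_{H^{-1}_y}\la\eps t^{-1/2}$. The inequalities $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f\|_{H^1}$ and $\|f\|_{L^2}^2\le\|f\|_{H^1}\|f\|_{H^{-1}}$ yield
\[
\|f\|_{L^\infty}\le\|f\|_{H^1_y}^{3/4}\|f\|_{H^{-1}_y}^{1/4}\le C\eps t^{-\frac18+\frac cs}.
\]
For general $t'$, cut $[t,t']$ at the points $2^nt$ and sum the geometric series, which converges when $s>8c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
Only \eqref{D} remains. We have $\|W(1)\|_{L^\infty}\le C\|W(1)\|_{H^1_y}\le C\eps$, so $|W|\le C\eps$ on $[1,T]$ by Proposition \ref{cauchy}. Since $|\Omega|\le C\omega_0^2$, it follows that $|\Omega z|\le Ct^{-1/2}|W|\le C\eps t^{-1/2}$. By Proposition \ref{amp}, $J-\Re(\Omega z)\in\cR$, and elements of $\cR$ are $O(\eps t^{-1/2})$ when $s$ is large.
\end{proof}

\subsection{Global existence}

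With $(u,v,w)=U$, equation \eqref{KG} becomes
\[
u_t=v,\qquad v_t=g_0v_x+(1+g_1)w_x-u+Q,\qquad(1+g_1)w_t=(1+g_1)v_x .
\]
This system is symmetric hyperbolic for small $U$, and it preserves the relation $w=u_x$. The classical local theory (\cite{Ka}; see also \cite[Chapter 2]{Ma}) therefore gives the following. Data at a time $t_0$ with $U(t_0)\in H^s$, $s\ge2$, and $\|U(t_0)\|_{L^\infty}$ below a constant depending on $P$, generate a unique solution $u\in C^0H^{s+1}\cap C^1H^s$. It exists for a time bounded below in terms of $\|U(t_0)\|_{H^s}$.

Let $T^*$ be the supremum of the times $T$ such that the solution exists on $[1,T]$ and satisfies \eqref{H}. Since $\|J(1)\|_{L^\infty}\le C\eps$, we have $T^*>1$ for small $\eps_0$. On $[1,T^*[$, Theorem \ref{boot} gives \eqref{E}, and it improves \eqref{H} by a factor $\frac12$ if $C\eps_0^{1/2}\le\frac12$. If $T^*$ were finite, the solution would extend beyond $T^*$, and so would \eqref{H} by continuity. Hence $T^*=\infty$. Uniqueness follows from local uniqueness.

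\subsection{Asymptotics}

All the preceding estimates now hold on $[1,\infty[$. By Proposition \ref{cauchy}, $W(t)$ converges uniformly on $\R$ to a function $W_\infty$, and $\|W(t)-W_\infty\|_{L^\infty}\la\eps t^{-1/8}$. The limit is continuous, is bounded by $C\eps$, and vanishes for $|y|\ge1$. Put
\[
a_\eps(y)=\eps^{-1}(1-y^2)W_\infty(y).
\]
For $|y|<1$ we have $|A|=\varphi^2|W|$, hence
\[
A=N(W),\qquad N(\zeta)=\varphi^2\zeta\exp\big(i\varphi^4\Phi_1|\zeta|^2\log t\big).
\]
As $\varphi^4\Phi_1$ is bounded, $N$ is Lipschitz on $\{|\zeta|\le C\eps\}$ with constant $C(1+\log t)$. Therefore, uniformly in $|y|<1$,
\[
\big|A-\eps a_\eps\exp(i\eps^2|a_\eps|^2\Phi_1\log t)\big|=|N(W)-N(W_\infty)|\la\eps t^{-1/8}.
\]
Both $A$ and $a_\eps$ vanish for $|y|\ge1$, so the same bound holds in $L^2_y$. Finally,
\[
u=t^{-1/2}\Re(e^{it\varphi}A)+(1-\theta)u ,
\]
and the last term belongs to $\cR$. Thus $u$ differs from the first term of \eqref{asym} by at most $C\eps t^{-\frac12-\frac18+\frac cs}$ in $L^2_y\cap L^\infty$. Taking $s$ so large that $c/s\le\frac18-\sigma$ completes the proof of Theorem \ref{main}.\qed

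\section*{Appendix}

We justify the remark after Theorem \ref{main}. Nothing here is used in the proof.

\medskip\noindent
\emph{The phase.} Fix $|y|<1$ and suppose that $\Re\big(e^{it\varphi}(b_1t^{i\nu_1}-b_2t^{i\nu_2})\big)\to0$, with $b_j\in\mathbb C$ and $\nu_j\in\R$. Comparing the times $t$ and $t+\pi/2\varphi$ shows that $b_1t^{i\nu_1}-b_2t^{i\nu_2}\to0$. Hence $b_1=b_2$, and $\nu_1=\nu_2$ if $b_1\ne0$. So in an expansion of the form \eqref{asym}, the solution determines $a_\eps$, and it determines $\Phi_1$ wherever $a_\eps\ne0$.

For $P=0$ and for $P=-u^3$, a positive energy is conserved. Since $\|J\|_{L^2_x}\le C\|W\|_{L^2_y}+o(1)$, nonzero data give $a_\eps\not\equiv0$. For $P=-u^3$, formula \eqref{Phi} gives $\Phi_1=\frac38\varphi>0$, while the printed formula gives a negative function. The latter therefore cannot hold.

\medskip\noindent
\emph{The $L^2$ norm.} We show that, already for $P=0$, the error in \eqref{asym} is not $O(t^{-1/2-\sigma})$ in $L^2_x$ for all data, whatever $\sigma>0$ and $s$. We may take $s$ large, and we scale out $\eps$. Let $X$ be the Banach space of data with the norm in \eqref{data}. The profile $a=\lim A$ is linear in the data, so the error at time $t$ defines a bounded linear map $\mathcal E_t:X\to L^2_x$. If the bound held for all data, the uniform boundedness principle would give $\|\mathcal E_t\|\le Ct^{-1/2-\sigma}$.

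Take nonzero data $f\in C_0^\infty$, with profile $a$, and let $f_h=f(\cdot-h)$ for $h\ge1$. Then $\|f_h\|_X\le Ch$. For $h\le\sqrt t$, Taylor's formula gives
\[
\tau(t,x-h)=t\varphi-h\omega_1-\frac{h^2}{2t\varphi^3}+o(1)\qquad(t\to\infty),
\]
locally uniformly in $|y|<1$. Taking $h$ fixed shows that the profile of $f_h$ is $ae^{-ih\omega_1}$. Taking $h=\sqrt t$ then shows that
\[
t^{1/2}(\mathcal E_tf_{\sqrt t})(ty)=\Re\big(b(y)\,e^{i(t\varphi-\sqrt t\,\omega_1)}\big)+o(1),\qquad b=a\,\big(e^{-i/(2\varphi^3)}-1\big).
\]
Choose a compact interval in $]-1,1[\setminus\{0\}$ on which $b\ne0$. There the derivative of the phase has size $t$, so the squared $L^2_y$ norm of the right side over this interval tends to $\frac12\int|b|^2>0$. By \eqref{scale}, this contradicts $\|\mathcal E_tf_{\sqrt t}\|_{L^2_x}\le Ct^{-\sigma}$.

\begin{thebibliography}{99}

\bibitem{De} J.-M. Delort. Existence globale et comportement asymptotique pour l'\'equation de Klein-Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 34 (2001), 1--61. Erratum, 39 (2006), 335--345.

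\bibitem{HN1} N. Hayashi and P. I. Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.} 120 (1998), 369--389.

\bibitem{HN2} N. Hayashi and P. I. Naumkin. The initial value problem for the cubic nonlinear Klein-Gordon equation. \emph{Z. Angew. Math. Phys.} 59 (2008), 1002--1028.

\bibitem{HIT} H. Huang, M. Ifrim and D. Tataru. Enhanced lifespan bounds for 1D quasilinear Klein-Gordon flows. arXiv:2602.08055.

\bibitem{IT1} M. Ifrim and D. Tataru. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. \emph{Nonlinearity} 28 (2015), 2661--2675.

\bibitem{IT2} M. Ifrim and D. Tataru. Testing by wave packets and modified scattering in nonlinear dispersive pde's. arXiv:2204.13285.

\bibitem{Ka} T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

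\bibitem{KT} M. Keel and T. Tao. Small data blow-up for semilinear Klein-Gordon equations. \emph{Amer. J. Math.} 121 (1999), 629--669.

\bibitem{Kl} S. Klainerman. Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions. \emph{Comm. Pure Appl. Math.} 38 (1985), 631--641.

\bibitem{LLS} H. Lindblad, J. L\"uhrmann and A. Soffer. Decay and asymptotics for the 1D Klein-Gordon equation with variable coefficient cubic nonlinearities. arXiv:1907.09922.

\bibitem{LS1} H. Lindblad and A. Soffer. A remark on asymptotic completeness for the critical nonlinear Klein-Gordon equation. \emph{Lett. Math. Phys.} 73 (2005), 249--258.

\bibitem{LS2} H. Lindblad and A. Soffer. Scattering and small data completeness for the critical nonlinear Schr\"odinger equation. \emph{Nonlinearity} 19 (2006), 345--353.

\bibitem{Ma} A. Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

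\bibitem{MTT} K. Moriyama, S. Tonegawa and Y. Tsutsumi. Almost global existence of solutions for the quadratic semilinear Klein-Gordon equation in one space dimension. \emph{Funkcial. Ekvac.} 40 (1997), 313--333.

\bibitem{OTT} T. Ozawa, K. Tsutaya and Y. Tsutsumi. Global existence and asymptotic behavior of solutions for the Klein-Gordon equations with quadratic nonlinearity in two space dimensions. \emph{Math. Z.} 222 (1996), 341--362.

\bibitem{Sh} J. Shatah. Normal forms and quadratic nonlinear Klein-Gordon equations. \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{Ste} E. M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{St} A. Stingo. Global existence and asymptotics for quasi-linear one-dimensional Klein-Gordon equations with mildly decaying Cauchy data. \emph{Bull. Soc. Math. France} 146 (2018), 155--213. arXiv:1507.02035.

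\end{thebibliography}

\end{document}
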